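# The Information Bound Is Almost Tight for Every Greedy Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edmonds' greedy algorithm sorts $n$ keys and then reads off a vertex of the base polytope of a submodular function. If the polytope has $N$ vertices, at least $\lg N$ comparisons are necessary. We prove that, for every submodular function,
$$\lg N+O\bigl(\sqrt{n\lg N}+n\lg\lg n\bigr)$$
comparisons suffice deterministically. The information bound is thus asymptotically exact whenever $\lg N=\omega(n\lg\lg n)$. The same bound holds on average for every input distribution, with $\lg N$ replaced by the entropy of the output. In particular, a minimum-weight basis of any matroid can be found with $O(n\lg\lg n)$ comparisons. The theorem does not extend to all problems with convex answer classes: some of these have only $2^{o(n)}$ answers and need $\Omega(n\lg n)$ comparisons.

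## 1 Introduction

Many algorithms begin by sorting although their output reveals only part of the sorted order. The standard example is the greedy algorithm. It finds a minimum-weight basis of a matroid, the minima of a family of sets, or a list of order statistics. All of these are cases of one problem: minimizing a linear function over the base polytope of a submodular function [5].

A problem with $N$ possible answers needs at least $\lg N$ comparisons. Fredman [6] asked in 1976 how accurate this *information bound* is. He showed that it is usually very weak, but that it is right up to $2n$ when the task is to identify one of $N$ given orders.

Since then the question has been studied for one greedy problem at a time, and it has been difficult for deterministic algorithms. For the maxima of $n$ sets on $n$ keys, posed in 1980 [9], the first deterministic $o(n\lg n)$ bound is very recent [1]. For a minimum-weight basis of an arbitrary matroid, we know of no published deterministic bound below $\Theta(n\lg n)$.

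We answer Fredman's question for all greedy problems at once, up to lower-order terms and an additive $O(n\lg\lg n)$. The bound uses nothing about the submodular function except its number of answers, and the leading constant is $1$.

**Methods.** We study a reference algorithm that splits at medians, as an idealized Quicksort would, but sets aside small independent parts of the problem. Its record of splits is called the *trace*. The analysis has two steps.

First, we show that the trace holds only $O(\lg\lg n)$ bits per element beyond the answer. Second, we show that the trace can be found at about one comparison per bit, without running the reference algorithm at its full cost.

The plan of counting traces of median cuts and then identifying the actual trace is used in [1] for set maxima, and we claim no credit for it. We supply a reference algorithm and a count for arbitrary submodular functions. We also prove the identification step in a weighted form with leading constant $1$.

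**Outline.** Section 2 collects facts on submodular functions and gives the reference algorithm. Section 3 defines the cost models, Section 4 reviews earlier work, and Section 5 states the results. Sections 6 and 7 carry out the two steps. Section 8 contains the lower bounds, Section 9 combines the pieces, and Section 10 concludes.

## 2 Preliminaries

### 2.1 Notation

We write $\lg$ for $\log_2$. The ground set $E$ has $n\ge16$ elements. Only the order of the keys matters, and ties can be broken by index. So an *input* is a bijection $w:E\to\{1,\dots,n\}$. A *prefix* of $w$ is a set $\{x:w(x)\le j\}$.

Throughout, $f:2^E\to\mathbb R$ satisfies $f(\emptyset)=0$ and is *submodular*:
$$f(A)+f(B)\ge f(A\cup B)+f(A\cap B).$$
With $B_x=\{y:w(y)<w(x)\}$, the *greedy vector* $g(w)\in\mathbb R^E$ is
$$g(w)_x=f(B_x\cup\{x\})-f(B_x).$$
Let $V$ be the set of greedy vectors and $N=|V|$. By Edmonds' theorem [5], $V$ is the vertex set of the base polytope of $f$. For the rank function of a matroid, $g(w)$ is the indicator vector of the minimum-weight basis.

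For $v\in V$ we put $v(A)=\sum_{x\in A}v_x$ and call $A$ *tight* if $v(A)=f(A)$.

### 2.2 The Poset of a Greedy Vector

The following facts are classical [3, 5]. We include the short proofs.

**Lemma 2.1 (Vertex Poset).** *Let $v\in V$.*

*(a) We have $v(A)\le f(A)$ for all $A$, and the tight sets are closed under union and intersection.*

*(b) The tight sets are exactly the down-sets of a partial order $\preceq_v$ on $E$.*

*(c) We have $g(w)=v$ if and only if all prefixes of $w$ are tight. This holds if and only if $x\prec_v y$ implies $w(x)<w(y)$.*

*Proof.* Let $v=g(w_0)$, and take the sets $B_x$ with respect to $w_0$. By submodularity,
$$v(A)\le\sum_{x\in A}\bigl(f((B_x\cap A)\cup\{x\})-f(B_x\cap A)\bigr)=f(A).$$
If $A$ and $B$ are tight, then
$$f(A)+f(B)=v(A\cup B)+v(A\cap B)\le f(A\cup B)+f(A\cap B)\le f(A)+f(B).$$
So $A\cup B$ and $A\cap B$ are tight, which proves (a).

Let $T_y$ be the smallest tight set containing $y$, and define $x\preceq_v y$ by $x\in T_y$. This relation is reflexive and transitive. It is antisymmetric because the prefixes of $w_0$ are tight. Every tight set is a down-set, and every down-set is a union of sets $T_y$. This proves (b).

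The first equivalence in (c) is the definition of $g$, and the second follows from (b). ∎

**Lemma 2.2 (Sums).** *Let $f=f_1+\dots+f_k$, where each $f_i$ is submodular with $f_i(\emptyset)=0$. The greedy vector of $f$ determines the greedy vectors of all $f_i$.*

*Proof.* We have $g=g_1+\dots+g_k$. Suppose $g(w')=g(w)$, and let $A$ be a prefix of $w'$. Then $\sum_i g_i(w)(A)=\sum_i f_i(A)$. By Lemma 2.1(a), equality holds in every summand. Lemma 2.1(c) gives $g_i(w')=g_i(w)$. ∎

### 2.3 Slabs

Fix an input $w$ and let $v=g(w)$. A *slab* is a pair $(K,W)$ of disjoint sets such that $K$ and $K\cup W$ are tight. Its *components* are the connected components of the comparability graph of $\preceq_v$ restricted to $W$.

The components are defined through the unknown answer $v$, but they can be computed without it. This is the property of submodular functions on which the paper rests.

**Lemma 2.3 (Slabs).** *Let $(K,W)$ be a slab.*

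*(a) Its components are determined by $f$, $K$ and $W$.*

*(b) If $S$ is a union of components, then $(K,S)$ is a slab.*

*(c) If $L$ consists of the $j$ lightest elements of $W$, then $(K,L)$ and $(K\cup L,W\setminus L)$ are slabs.*

*(d) The values $v_x$, $x\in W$, are determined by $f$, $K$ and the sorted order of $W$.*

*Proof.* For $S\subseteq W$, Lemma 2.1(a) gives
$$f(K\cup S)+f(K\cup(W\setminus S))\ \ge\ v(K)+v(K\cup W)\ =\ f(K)+f(K\cup W).$$
Equality holds if and only if both $K\cup S$ and $K\cup(W\setminus S)$ are down-sets. Since $K$ and $K\cup W$ are down-sets, this means that no element of $S$ is comparable to an element of $W\setminus S$. So equality characterizes the unions of components, which proves (a) and (b).

For (c), choose a prefix $B$ of $w$ with $B\cap W=L$. Then $K\cup L=K\cup((K\cup W)\cap B)$ is tight. Hence $v(L)=f(K\cup L)-f(K)$ for every $j$, and taking differences gives (d). ∎

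### 2.4 The Reference Algorithm

Let $s=\lceil\lg n\rceil$. A component is *small* if it has fewer than $s$ elements, and *large* otherwise. The nodes of the recursion are named by binary strings. The first call has $K=\emptyset$, $W=E$ and the empty string $u$.

> **Algorithm 1.** Split$(K,W,u)$
>
> 1. For every small component $C$ of $(K,W)$, record the slab $(K,C)$ and give each $x\in C$ the *address* $a(x)=u$.
> 2. Let $A_u$ be the union of the large components. If $A_u=\emptyset$, return.
> 3. Let $L_u$ consist of the $\lceil|A_u|/2\rceil$ lightest elements of $A_u$.
> 4. Call Split$(K,L_u,u0)$ and Split$(K\cup L_u,\,A_u\setminus L_u,\,u1)$.

By Lemma 2.3, every call receives a slab, and only line 3 needs comparisons. Sorting the recorded components afterwards yields $g(w)$.

A call at depth $d$ receives at most $\lceil n/2^d\rceil$ elements. So every element gets an address, of length $d(x)=|a(x)|\le s$.

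The map $a$ is the *trace* of the input. It determines the *inner nodes*, those with $A_u\ne\emptyset$, because these are the proper prefixes of addresses. It also determines all sets $A_u$ and $L_u$.

## 3 Cost Models

An algorithm knows $f$ and accesses the input only by asking whether $w(x)<w(y)$. It must output $g(w)$ on every input. All algorithms are deterministic, and only comparisons are counted.

In the *worst-case model*, $D(f)$ is the least number of comparisons that suffices for all inputs.

In the *distributional model*, the input is drawn from a known distribution $\pi$, with no independence assumption. Here $D_\pi(f)$ is the least expected number of comparisons. We write $\mathcal H$ for the binary Shannon entropy of $g(w)$ under $\pi$.

## 4 Previous Work

### 4.1 The Information Bound

Fredman [6] identifies one of $N$ given orders with $\lg N+2n$ comparisons. For multiple selection, Kaligosi, Mehlhorn, Munro and Sanders [10] give a deterministic algorithm with $B+o(B)+O(n)$ comparisons, where $B$ is the information bound. This is the greedy problem in which $f(A)$ depends only on $|A|$.

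### 4.2 Set Maxima and Local Sorting

The set maxima problem of Graham, Yao and Yao [9] asks for the largest key in each of $m$ given sets. When all sets have size two, it is called local sorting. Goddard, Kenyon, King and Schulman [8] give randomized algorithms for both. They use $O(n\lg(2+m/n))$ expected comparisons for set maxima and $O(\lg N)$ for local sorting, and they ask what deterministic algorithms can achieve.

Komlós [11] treats paths in a tree deterministically. The closest work to ours is [1], which solves set maxima for $m\le n$ deterministically with $O(n\lg\lg n)$ comparisons.

### 4.3 Matroid Bases

Zadeh [14] studies the deterministic comparison complexity of a minimum-weight basis of a known matroid. He records a linear upper bound for direct sums of graphic and cographic matroids. He also constructs matroids that need more than $1.99n$ comparisons.

## 5 New Results

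All constants hidden in $O(\cdot)$ are absolute.

**Theorem 5.1 (Main Result).** *Let $f$ be a submodular function on $n$ elements with $N$ greedy vectors.*

*(a) In the worst case,*
$$\lg N\ \le\ D(f)\ \le\ \lg N+O\bigl(\sqrt{n\lg N}+n\lg\lg n\bigr).$$

*(b) For every input distribution $\pi$,*
$$\mathcal H\ \le\ D_\pi(f)\ \le\ \mathcal H+O\bigl(\sqrt{n\mathcal H}+n\lg\lg n\bigr).$$

*(c) Let $p$ be a positive probability distribution on $V$, and let $b\ge5$ be an integer. There is an algorithm that, on every input with answer $v$, makes at most*
$$\Bigl(1+\frac5b\Bigr)\lg\frac1{p(v)}+O(bn+n\lg\lg n)$$
*comparisons.*

Call $x$ *relevant* if $\{x\}$ is not a component of the slab $(\emptyset,E)$. By Lemma 2.3(a), this does not depend on the input. Let $n'$ be the number of relevant elements.

**Corollary 5.2 (Consequences).**

*(a) A minimum-weight basis of any matroid can be found with $O(n\lg\lg n)$ comparisons. For $k$ matroids on the same keys, all $k$ bases can be found with $O(n\lg(k+1)+n\lg\lg n)$ comparisons.*

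*(b) The bounds of Theorem 5.1 hold for set maxima and local sorting, where $N$ is the number of possible answers for the given set system. In particular, the maxima of any $m$ sets can be found with*
$$n\lg(1+m/n)+O\bigl(n\sqrt{\lg(2+m/n)}+n\lg\lg n\bigr)$$
*comparisons.*

*(c) We have $\max\{\lg N,\,n'/2\}\le D(f)=O(\lg N+n'\lg\lg n)$. So $N$ and $n'$ determine $D(f)$ up to a factor $O(\lg\lg n)$.*

By Lemma 2.1(c), the inputs with a given answer are the linear extensions of a poset. Such a set of orders is called *convex*. Convexity alone does not give Theorem 5.1.

**Theorem 5.3 (Convexity Is Not Enough).** *For all large $n$, there is a partition of the inputs into $2^{O(n^{0.8})}$ convex classes such that finding the class of the input takes $\Omega(n\lg n)$ comparisons in the worst case.*

**Why the direct approaches fail.** One would like every comparison to exclude a constant fraction of the answers. This is impossible already for the minimum, where a comparison excludes at most one answer. Fredman's insertion method avoids the difficulty when each answer fixes the position of every element. A greedy vector may leave an element free to move over a wide range.

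Running Algorithm 1 as written fails too. Linear-size sets of elements may survive for $\Omega(\lg n)$ levels, and each level then costs $\Omega(n)$ comparisons, even if its outcome was predictable.

**Scope.** The results concern comparisons only. We make no claim of polynomial running time. We also do not show that the term $n\lg\lg n$ is necessary, so a gap of up to a factor $\lg\lg n$ remains when $\lg N=o(n\lg\lg n)$.

## 6 Counting Traces

Written out in full, a trace takes about $n\lg n$ bits. Once the answer is known, far fewer suffice.

**Theorem 6.1 (Few Traces per Answer).** *For every $v\in V$, the inputs with $g(w)=v$ have at most*
$$M=\bigl(16\,s(s+1)\bigr)^n$$
*different traces.*

*Proof.* We encode the trace for a decoder who knows $v$, and hence $\preceq_v$. A few *anchors* have their addresses written out. Every other element inherits its address, except for the last bit, from a comparable element.

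Write $a_k(x)$ for the first $k$ bits of $a(x)$. Each split sends the lighter elements to the left. So Lemma 2.1(c) gives, in lexicographic order,
$$y\prec_v x\ \text{ and }\ d(x),d(y)\ge k\quad\Longrightarrow\quad a_k(y)\le a_k(x).\tag{1}$$

**Distances.** Let $C$ be a large component at a node of depth $d-1$. All $x\in C$ have $d(x)\ge d$ and the same prefix $a_{d-1}(x)$.

If $C$ has elements with $d(x)>d$, these are the *sources* of $C$. Otherwise we pick one element of $C$, call it a *root*, and make it the only source.

For $x\in C$ with $d(x)=d$, let $\delta(x)$ be its distance from the sources in the comparability graph on $C$. This is finite because $C$ is connected. We have now defined $\delta(x)$ exactly once for every $x$ with $d(x)\ge1$, and $\delta(x)=0$ only for roots.

**Anchors.** A component with a root is the last large component of each of its elements. Such components are therefore disjoint, and there are at most $n/s$ roots.

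Choose $r\in\{1,\dots,s\}$ such that at most $n/s$ elements have $\delta(x)\in\{r,r+s,r+2s,\dots\}$. Put $R=\{0,r,r+s,r+2s,\dots\}$. The *anchors* are the elements with $\delta(x)\in R$, so there are at most $2n/s$ of them. Define
$$\rho(x)=\delta(x)-\max\{j\in R:j\le\delta(x)\}\ \in\ \{0,\dots,s-1\}.$$
Thus $\rho(x)=0$ exactly for the anchors.

Say that $y$ is *earlier* than $x$ if $d(y)>d(x)$, or if $d(y)=d(x)$ and $\rho(y)<\rho(x)$.

Let $x$ be a non-anchor with $d=d(x)\ge1$, and let $y$ be the next element on a shortest path from $x$ to the sources. Either $d(y)>d$, or $d(y)=d$ and $\rho(y)=\rho(x)-1$. Hence
$$y\text{ is earlier than }x,\qquad y\text{ is comparable to }x,\qquad a_{d-1}(y)=a_{d-1}(x).\tag{2}$$

**The code.** For every $x$ we record four items, with arbitrary values where they are undefined:

- the depth $d(x)$;
- the number $\rho(x)$;
- the last bit of $a(x)$;
- whether the element $y$ in (2) satisfies $y\prec_v x$ or $x\prec_v y$.

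This gives at most $(4s(s+1))^n$ possibilities. It identifies the anchors and the lengths of their addresses. We then append these addresses, which take at most $s\cdot2n/s=2n$ bits. The number of codes is at most $M$.

**Decoding.** Elements with $d(x)=0$ have the empty address. We process the others by decreasing $d$ and, for equal $d$, by increasing $\rho$. The addresses of anchors are given.

Let $x$ be a non-anchor of depth $d$. All earlier elements are decoded already and have depth at least $d$. If the code says $y\prec_v x$, then (1) and (2) give
$$a_{d-1}(x)=\max\{a_{d-1}(z): z\text{ earlier than }x,\ z\prec_v x\}.$$
Otherwise $a_{d-1}(x)$ is the minimum of $a_{d-1}(z)$ over the earlier $z$ with $x\prec_v z$. The recorded last bit completes $a(x)$. So the code determines the trace. ∎

## 7 Finding the Trace

We now show that any weighting of the traces can be turned into an algorithm.

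**Theorem 7.1 (Identification).** *Let $\mu$ give each possible trace a positive weight, with total weight at most $1$. Let $b\ge5$ be an integer. There is an algorithm that finds the trace $a^*$ of its input with at most*
$$\Bigl(1+\frac5b\Bigr)\Bigl(\lg\frac1{\mu(a^*)}+(2b+7)\,n\Bigr)$$
*comparisons.*

An element takes part in up to $s$ splits, but its side in all of them follows from the two splits nearest to it. The algorithm aims its comparisons at those two. The rest of this section proves the theorem.

### 7.1 Cuts and Ends

For a given input, the *cut* of an inner node $u$ is the number
$$c_u=\max_{x\in L_u}w(x)+\tfrac12.$$
Both parts of every split are nonempty. So the cuts in the left subtree of $u$ are smaller than $c_u$, and those in the right subtree are larger. In particular, there are fewer than $n$ cuts, and *the trace determines their relative order*.

The *upper end* of $x$ is the cut of the deepest node at which $x$ went left. Its *lower end* is the cut of the deepest node at which it went right. Either may be missing. From the order of the cuts we get:
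$$\text{if }x\in A_u,\text{ then an end of }x\text{ equals }c_u\text{ or lies between }w(x)\text{ and }c_u.\tag{3}$$

### 7.2 State and Potential

The algorithm keeps a sorted *chain* of elements, initially empty. A chain of $k$ elements divides the line into $k+1$ *gaps*.

For every $x$ outside the chain, it also keeps a set $J_x$ of consecutive gaps known to contain $w(x)$. If $J_x$ is a single gap, $x$ can be *inserted* into the chain without a comparison. That gap then splits into two, and every $J_y$ that contained it receives both parts.

An input is *consistent* if it agrees with all comparisons made so far. A *scenario* is a trace together with an assignment of its cuts to gaps, such that both arise from one consistent input.

In a scenario, an end of $x$ is *open* if $x$ is outside the chain and that end is assigned to a gap of $J_x$. Ends are counted separately for each element, so at most $2n$ are open.

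Let $C_j=\frac1{j+1}\binom{2j}{j}$ be the Catalan numbers. They satisfy
$$1\le C_j\le4^j,\qquad \sum_{i=0}^jC_iC_{j-i}=C_{j+1}\le4C_j.\tag{4}$$
A scenario with trace $a$, with $o$ open ends, and with $j_\gamma$ cuts in gap $\gamma$ has *weight*
$$\mu(a)\cdot2^{bo}\cdot\prod_\gamma C_{j_\gamma}.$$
The *potential* $\Phi$ is the total weight of all scenarios.

Initially there is one gap, and so one scenario per trace. The actual input always gives a scenario. Hence
$$\Phi\le2^{2bn}\,4^n\ \text{ initially},\qquad \Phi\ge\mu(a^*)\ \text{ always}.\tag{5}$$
Making a comparison and shrinking a set $J_x$ accordingly creates no scenario and increases no weight.

**Lemma 7.2 (Insertion).** *An insertion multiplies $\Phi$ by at most $4$.*

*Proof.* Let $\gamma$ be the gap that splits. Every new scenario refines an old one. Consider an old scenario with $j$ cuts in $\gamma$. Its trace fixes their order, so a refinement is specified by the number $i$ of these cuts that fall into the left part.

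The factor $C_j$ is then replaced by $C_iC_{j-i}$, and no end becomes open. Summing over $i$ and using (4) proves the claim. ∎

### 7.3 Choosing an Element

**Lemma 7.3 (Witness).** *Suppose that $u$ is an inner node with the same set $A_u$ for all consistent inputs. Then $L_u$ is the same for all consistent inputs, or some element has an open end in every scenario.*

*Proof.* Number the gaps and the chain elements together from left to right, and call them *slots*. For $x$ outside the chain, let $\ell(x)$ and $r(x)$ be the slots of the first and last gap of $J_x$. For $x$ in the chain, let both be its own slot.

Put $k=\lceil|A_u|/2\rceil$. Let $\alpha$ be the $k$th smallest of the values $\ell(x)$, and $\beta$ the $k$th smallest of the values $r(x)$, for $x\in A_u$. For every consistent input, the heaviest element $z$ of $L_u$ lies in a slot of $[\alpha,\beta]$.

Say that $x\in A_u$ *spans* if $\ell(x)\le\alpha$ and $r(x)\ge\beta$. At least $k$ elements satisfy the first condition, and at least $|A_u|-k+1$ satisfy the second. So some element spans.

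*Case 1: every spanning element is in the chain.* Then $\alpha=\beta$ is the slot of a chain element, which must be $z$. No other $x\in A_u$ has $\ell(x)\le\alpha\le r(x)$. So every other element is known to be lighter or known to be heavier than $z$, and $L_u$ is determined.

*Case 2: some $x$ outside the chain spans.* Take any consistent input. If $z$ is outside the chain, the cut $c_u$ lies in the gap of $z$. Otherwise it lies in the gap just after $z$. Since $\ell(x)$ and $r(x)$ are slots of gaps, $c_u$ lies in a gap of $J_x$ in both cases.

The key $w(x)$ also lies in a gap of $J_x$. The gaps of $J_x$ are consecutive, so by (3) an end of $x$ is open. ∎

### 7.4 Searching

Let $x$ have an open end in every scenario. In each scenario, choose one such end and call its gap the *target*. For $\gamma\in J_x$, let $q(\gamma)$ be the fraction of $\Phi$ carried by the scenarios with target $\gamma$. As in the alphabetic code of Gilbert and Moore [7], put
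$$m(\gamma)=\sum_{\gamma'<\gamma}q(\gamma')+\tfrac12q(\gamma)\ \in[0,1].$$
These numbers stay fixed during the following procedure.

> **Algorithm 2.** Search$(x)$
>
> 1. Set $I=[0,1]$.
> 2. While $|J_x|\ge2$ and fewer than $b$ rounds have been made, make one round:
>    - Divide $J_x$ into the gaps with $m(\gamma)$ at most the midpoint of $I$, and the remaining gaps.
>    - If both parts are nonempty, compare $x$ with the chain element between them.
>    - Replace $J_x$ by the part containing $x$, and $I$ by the corresponding closed half.
> 3. If $|J_x|=1$, insert $x$.

**Lemma 7.4 (Search).** *If line 2 makes $j$ rounds, it multiplies $\Phi$ by at most $5\cdot2^{-j}$.*

*Proof.* We first show that the final set $J_x$ has $q(J_x)\le4\cdot2^{-j}$. This is clear for $j=0$.

For $j\ge1$, let $J$ be the set before the last round. It has at least two gaps, and their points $m(\gamma)$ lie in an interval of length $2^{-(j-1)}$. The distance from the first point to the last counts half the mass of the two outer gaps and the full mass of the others. Hence $q(J)/2\le2^{-(j-1)}$, as required.

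Scenarios whose target is still in $J_x$ therefore contribute at most $4\cdot2^{-j}\Phi$. Every other scenario has either disappeared or lost an open end, so these contribute at most $2^{-b}\Phi$. Since $j\le b$, the claim follows. ∎

### 7.5 Overall Cost

*Proof of Theorem 7.1.* We follow the recursion of Algorithm 1. By induction, the arguments of the current call are the same for all consistent inputs. By Lemma 2.3(a), so is $A_u$.

While $L_u$ is not the same for all consistent inputs, we take an element $x$ from Lemma 7.3 and run Search$(x)$. Once $L_u$ is determined, we make the two recursive calls. The chain and the sets $J_x$ are shared by all calls.

Consider the moment after any search, and let $T$ be the total number of rounds so far. Each search makes $b$ rounds or ends with an insertion, and there are at most $n$ insertions. So there have been at most $T/b+n$ searches. Lemmas 7.2 and 7.4, together with (5), give
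$$\mu(a^*)\ \le\ 2^{2bn}\,4^n\cdot2^{-T}\cdot5^{\,T/b+n}\cdot4^n.$$
Since $4+\lg5<7$, taking logarithms yields
$$\Bigl(1-\frac{\lg5}{b}\Bigr)T\ \le\ \lg\frac1{\mu(a^*)}+(2b+7)\,n.$$
This bounds the number of searches, so the algorithm terminates, and it then knows $a^*$.

For $y=(\lg5)/b\le\frac12$ we have $1/(1-y)\le1+2y\le1+5/b$. Each round makes at most one comparison, and the theorem follows. ∎

## 8 Lower Bounds

### 8.1 Greedy Problems

**Proposition 8.1 (Elementary Bounds).** *We have $D(f)\ge\max\{\lg N,\,n'/2\}$ and $D_\pi(f)\ge\mathcal H$.*

*Proof.* The sequences of comparison outcomes form a binary prefix code, and each determines the answer. This gives the bounds $\lg N$ and $\mathcal H$.

Suppose that a relevant element $x$ takes part in no comparison on some input with answer $v$. Making $x$ the lightest or the heaviest element changes no outcome. But $x$ is comparable to another element under $\preceq_v$. By Lemma 2.1(c), one of the two moves changes the answer, a contradiction. So every relevant element is compared, which takes at least $n'/2$ comparisons. ∎

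### 8.2 General Convex Partitions

We use the following result of Kothari, Racicot-Desloges and Santha [12, Theorem 1], which builds on a function of Savický [13].

**Fact 8.2 (Subcubes Versus Queries).** *For every $h$ there is a function $F:\{0,1\}^{4^h}\to\{0,1\}$ with these properties:*

- *The cube can be partitioned into subcubes, each fixing at most $3^h$ variables, on each of which $F$ is constant.*
- *Every deterministic decision tree for $F$ has depth $4^h$.*

The second property means that an adversary can answer queries so that $F$ stays undetermined until all variables have been read. We combine it with the standard adversary that moves elements down a binary tree; see, for example, [2, 4].

*Proof of Theorem 5.3.* Let $t=4^h$ be the largest power of four with $t\le n/2$, and put $k=3^h$. Let $G=2^j$ be the largest power of two with $G\le\sqrt n$. Declare $G-1$ elements to be *markers* and $t$ others to be *variables*. The remaining elements are ignored.

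The markers divide the line into gaps $0,\dots,G-1$. The *bit* of a variable is the parity of its gap.

**The classes.** The class of an input is specified by:

- the order of the markers;
- the subcube of Fact 8.2 that contains the vector of bits;
- the gap of every variable fixed by that subcube.

Each class is defined by relations of the form $w(x)<w(y)$, so it is convex. Every subcube covers at least a $2^{-k}$ fraction of the cube, so there are at most $2^k$ subcubes. The number of classes is at most $G!\,(2G)^k$. Since $k\le n^{\log_43}$ and $\log_43<0.8$, this is $2^{O(n^{0.8})}$.

**The adversary.** Fix the order of the markers, and make the ignored elements the heaviest, in a fixed order. Arrange the markers as a complete binary search tree whose leaves, at depth $j$, are the gaps.

Every variable sits at a node, initially the root, and is promised to lie in a gap below that node. Variables in the same gap are ordered by index. If these promises decide a comparison, the adversary answers accordingly. Otherwise it first makes moves that decide it:

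- If a variable is compared with a marker in its subtree, it moves to a child whose subtree does not contain that marker.
- If two variables at the same inner node are compared, they move to different children.
- If one variable sits at a proper ancestor of the other's node, it moves to the child that does not lead to the other.

When a variable reaches depth $j-1$, we ask the adversary for $F$ for its bit. We then place the variable at once in the child leaf of that parity, without counting this as a move. Thus the moves above always start at depth at most $j-2$, where either child may be chosen.

**The bound.** A comparison causes at most two moves. After fewer than $t(j-1)/2$ comparisons, some variable has not reached depth $j-1$, so $F$ is still undetermined.

Every unread variable can still be placed in a gap of either parity, independently of the others. Hence two consistent inputs have different values of $F$, and so lie in different classes. Finally, $t>n/8$ and $j>\frac12\lg n-1$, so $t(j-1)/2=\Omega(n\lg n)$. ∎

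## 9 Proof of Main Result

*Proof of Theorem 5.1.* The lower bounds are in Proposition 8.1. We begin the upper bounds with (c).

Call $v$ *compatible* with a trace $a$ if some input has answer $v$ and trace $a$. Put
$$\mu(a)=\frac1M\sum_{v\text{ compatible with }a}p(v).$$
By Theorem 6.1, these weights sum to at most $1$. An input with answer $v$ has a trace of weight at least $p(v)/M$.

We find the trace by Theorem 7.1. We then sort every recorded component by binary insertion, using at most $n\lceil\lg s\rceil$ comparisons in total. By Lemma 2.3(d), this determines $v$. The total number of comparisons is at most
$$\Bigl(1+\frac5b\Bigr)\Bigl(\lg\frac1{p(v)}+n\lg\bigl(16s(s+1)\bigr)+(2b+7)n\Bigr)+n\lceil\lg s\rceil.$$
Since $s=\lceil\lg n\rceil$ and $1+5/b\le2$, this proves (c).

For (a), let $p$ be uniform and $b=\max\{5,\lceil\sqrt{(\lg N)/n}\,\rceil\}$. Then $(\lg N)/b$ and $bn$ are both $O(n+\sqrt{n\lg N})$.

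For (b), let $p$ be the average of the uniform distribution on $V$ and the distribution of $g(w)$ under $\pi$. The expectation of $\lg(1/p(g(w)))$ is at most $\mathcal H+1$. Now take $b=\max\{5,\lceil\sqrt{\mathcal H/n}\,\rceil\}$. ∎

*Proof of Corollary 5.2.* (a) Let $f$ be the sum of the $k$ rank functions. Its greedy vectors lie in $\{0,\dots,k\}^E$, so $\lg N\le n\lg(k+1)$. By Lemma 2.2, the greedy vector determines all $k$ bases. Apply Theorem 5.1(a).

(b) Reverse the order, so that we look for minima. For the $i$th set $S_i$, let $f_i(A)$ be $1$ if $A$ meets $S_i$, and $0$ otherwise. This function is submodular, and its greedy vector indicates the minimum of $S_i$.

By Lemma 2.2, the greedy vectors of $f=\sum_if_i$ correspond bijectively to the possible answers. They are nonnegative integer vectors with sum $m$, so
$$\lg N\le\lg\binom{m+n}{n}\le n\lg(1+m/n)+n\lg e.$$
Apply Theorem 5.1.

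(c) The lower bound is in Proposition 8.1. Let $E'$ be the set of relevant elements. By Lemma 2.3(b), the pairs $(\emptyset,E')$ and $(\emptyset,\{x\})$, for $x\notin E'$, are slabs for every input.

So $v_x=f(\{x\})$ outside $E'$, and on $E'$ the vector $v$ is the greedy vector of the restriction of $f$. Apply Theorem 5.1(a) to this restriction, using $\sqrt{n'\lg N}\le n'+\lg N$. If $n'<16$, sort $E'$ instead. ∎

## 10 Conclusion

For a greedy problem, the number of answers essentially determines the number of comparisons. The table summarizes the worst-case bounds.

| Problem | Deterministic comparisons |
|---|---|
| Greedy, $\lg N=\omega(n\lg\lg n)$ | $(1+o(1))\lg N$ |
| Greedy, $\lg N=\Omega(n\lg\lg n)$ | $\Theta(\lg N)$ |
| Greedy, $\lg N=O(n\lg\lg n)$, including all matroids | $O(n\lg\lg n)$ |
| General convex partition, $\lg N=o(n)$ | can be $\Theta(n\lg n)$ |

What separates greedy problems from the last row is Lemma 2.3(a): the independent parts of a subproblem can be recognized before its answer is known.

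**Extensions and Future Directions.** The main remaining question is whether $D(f)=O(n+\lg N)$ for every submodular $f$. Our proof loses $n\lg\lg n$ in three places: the depths $d(x)$, the labels $\rho(x)$, and the sorting of small components.

We also do not know whether the term $\sqrt{n\lg N}$ is needed. Finally, our algorithm sums over exponentially many scenarios. It would be useful to know for which submodular functions the same number of comparisons can be reached in polynomial time.
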